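\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
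\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vd}{\mathrm{vd}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Equivariant Virasoro Constraints for Quivers with Cycles and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bojko proved Virasoro constraints for acyclic quivers with relations, and he asked for their equivariant form when cycles make the moduli schemes non-compact. I prove Virasoro constraints for arbitrary finite quivers with relations, in every equivariant degree. If the moduli scheme has pole order at most $q$, then the degree $j$ part of its equivariant virtual class is killed by every polynomial in the Virasoro operators that kills the function $z_1\cdots z_q/\prod_{i=1}^{j+q}(x_i-y_i)$. No other such polynomial gives a universal constraint. The constraints are preserved by wall-crossing, so they extend to strictly semistable representations. The case $j=q=0$ gives the usual Virasoro constraints for all finite-dimensional algebras, which were previously conditional.
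\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Virasoro constraints entered enumerative geometry with the Witten--Kontsevich theorem and its conjectural extension to Gromov--Witten theory \cite{EHX}. They reached moduli of sheaves through the GW/PT correspondence \cite{MOOP}. Bojko--Lim--Moreira \cite{BLM} then identified them with the condition that a virtual class is a physical state in Joyce's vertex algebra, which made them compatible with wall-crossing. This method was applied to quivers by Bojko \cite{Bo} and Lim--Moreira \cite{LM}, and recently to Quot schemes on curves by Rasul \cite{Ra}.

For quivers, the method needs a chamber in which only the one-dimensional representations contribute. The main theorem of \cite{Bo} therefore covers quivers with relations that have no oriented cycles, and \cite{LM} makes the same restriction. For a general finite-dimensional algebra, \cite[Theorem 1.1 (I)]{Bo} assumes that the constraints are already known for one stability condition. Cycles can also make the moduli schemes non-compact. Descendent integrals are then defined equivariantly, and they live in infinitely many degrees. The last problem in \cite[\S1.7]{Bo} asks for Virasoro constraints in all of these degrees.

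This paper removes the restriction on cycles, finds the equivariant constraints, and shows that they are optimal.

\subsection{Results about compact moduli schemes}
I begin with the non-equivariant case. Quivers may have loops and cycles, and relations may contain paths of any length. Virasoro constraints are meant as in \cite[\S2.6, \S2.7]{Bo}.

\begin{theorem}\label{thm:first}
Let $(Q,R)$ be a finite quiver with finitely many relations.
\begin{enumerate}
\item[(I)] Suppose that $\CC Q/(R)$ is finite-dimensional. Then Joyce's class $[M^\sigma_{\ov d}]$ satisfies Virasoro constraints for every dimension vector $\ov d$ and every Bridgeland stability condition $\sigma$ on the heart of representations. Strictly semistables are allowed.
\item[(II)] Without any assumption on the algebra, every compact open subscheme of a moduli scheme of stable representations, framed or not, satisfies Virasoro constraints.
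\end{enumerate}
\end{theorem}

By Morita equivalence, part (I) applies to all finite-dimensional algebras, so the extra hypothesis of \cite[Theorem 1.1 (I)]{Bo} is always satisfied. These classes cannot in general be reached by wall-crossing from simple modules. Take the quiver $1\rightleftarrows 2$ whose only relation is the cycle of length two based at $1$. The simple module at $1$ has negative virtual dimension, so its class vanishes. Yet for $\ov d=(1,1)$ the moduli scheme is a reduced point in both chambers.

\subsection{What are equivariant Virasoro constraints?}
Give the edges integer weights such that the relations are homogeneous. Then $T=\GG_m$ acts on every moduli scheme of stable representations. Let $M$ be a $T$-invariant open subscheme of one of them. I say that $M$ has \emph{pole order at most $q$} if it can be cut down to a compact scheme by $q$ polynomials in traces of cycles, each homogeneous of non-zero weight. One can take $q=0$ when $M$ is compact. When all cycles have positive weight and there are no strictly semistables, the whole moduli scheme has pole order at most the dimension of its image in the moduli scheme of semisimple representations.

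Expand the equivariant integral of a descendent $\tau$ in the equivariant parameter $\hbar$:
\[
\int_{[M]}\tau=\sum_j[M]_j(\tau)\,\hbar^j .
\]
The functional $[M]_j$ is supported on descendents of degree $\vd+j$, where $\vd$ is the virtual dimension. Without a frozen vertex, the integral is canonical only on weight zero descendents, and I use the lift given in \S\ref{sec:unframed}.

Let $\bL_k$ be the Virasoro operators of \cite{Bo}, and let $L'_k$ be the transpose of $\bL_k-\delta_k$. They do not depend on the weights. The usual constraints say that $L'_k[M]_0=0$ for $k\geq0$. In other words, $[M]_0$ behaves like a constant function under the vector fields $x^{k+1}\partial_x$. In general the constant function has to be replaced by
\[
\Gamma_{N,q}=\frac{z_1\cdots z_q}{(x_1-y_1)\cdots(x_N-y_N)},
\]
on which the vector fields act through
\[
\ell_k=-\sum_{i=1}^N\big(x_i^{k+1}\partial_{x_i}+y_i^{k+1}\partial_{y_i}\big)-\sum_{l=1}^qz_l^{k+1}\partial_{z_l},\qquad k\geq0 .
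\]
For a non-commutative polynomial $u$, write $u(\ell)=u(\ell_0,\ell_1,\ldots)$ and $u(L')=u(L'_0,L'_1,\ldots)$.

\begin{theorem}\label{thm:main}
Let $(Q,R)$ be any finite quiver with homogeneous relations, and let $M$ have pole order at most $q$. Then $[M]_j=0$ for $j<-q$. For every $j\geq -q$ and every $u$,
\[
u(\ell)\,\Gamma_{j+q,q}=0\quad\Longrightarrow\quad u(L')\,[M]_j=0 .
\]
\end{theorem}

I call these the \emph{Virasoro constraints of order $q$}. There are many of them in each degree $j$. The monomials $L'_{k_1}\cdots L'_{k_m}$ with $k_1\geq\cdots\geq k_m\geq1$ and $\sum k_i=n$ are counted by the partitions of $n$, while the corresponding functions span a space whose dimension grows only polynomially in $n$.

\begin{example}
\begin{enumerate}
\item Since $\Gamma_{0,0}=1$, the case $j=q=0$ is the usual Virasoro constraints.
\item One has $\ell_1^3(x-y)^{-1}=0$, so $\ell_1^{2j+1}\Gamma_{j,0}=0$. For compact $M$ and all $j\geq0$, this gives the equivariant identity
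\[
\int_{[M]}\bL_1^{2j+1}(\tau)=0\qquad\text{if}\quad\deg\tau=\vd-j-1 .
\]
\item For $q=1$ and $j=-1$ the function is $z_1$. For all $a,b\geq1$, one obtains
\[
\int_{[M]}\big(\bL_b\bL_a+(b+1)\bL_{a+b}\big)(\tau)=0\qquad\text{if}\quad\deg\tau=\vd-a-b-1 .
\]
\end{enumerate}
\end{example}

Theorem \ref{thm:main} lists all universal constraints that can be formed from the Virasoro operators.

\begin{theorem}\label{thm:sharp}
Let $q\geq0$ and $j\geq-q$, and suppose that $u(\ell)\,\Gamma_{j+q,q}\neq0$. Then there is a smooth moduli scheme $M$ of pole order at most $q$, for a quiver without relations, such that $u(L')[M]_j\neq0$.
\end{theorem}

The constraints do not involve the weights. They therefore also hold for a torus of any rank, provided that the same $q$ works for a Zariski dense set of cocharacters. This is so in both cases mentioned at the beginning of this subsection.

\subsection{The residue approach and wall-crossing}
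The proof of Theorem \ref{thm:main} does not use wall-crossing. I write a descendent integral as a residue on the space of pairs $(a,\phi)$, where $a$ is a representation and $\phi$ is an endomorphism of its underlying vector spaces. The Virasoro operators generate the substitutions $\phi\mapsto G(\phi)$. After such a substitution, the residue depends on $G$ only through $G$ itself, once for each of the $q$ traces, and through $\hbar\,(x-y)/(G(x)-G(y))$. This produces $\Gamma_{N,q}$. The step that handles arbitrary relations is Lemma \ref{lem:paths}.

Several ingredients are borrowed. The derivation of Virasoro constraints from a change of variables comes from matrix models \cite{MM}, and integrals over quiver moduli were written as matrix integrals in \cite{MNS}. Residue formulae for Chern numbers go back to Bott and Carrell--Lieberman \cite{CaL}, and residues along compact zero loci were studied by Chang--Li \cite{ChL}. Traces in coherent cohomology also appear in the recently announced proof of the Virasoro conjecture in Gromov--Witten theory \cite{LW}, which is not used here.

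Strictly semistables are treated by an equivariant version of \cite[Theorem 1.2, Corollary 1.3]{Bo}.

\begin{theorem}\label{thm:WC}
If two classes satisfy the Virasoro constraints of orders $q_1$ and $q_2$, then their equivariant Joyce bracket \eqref{eq:bracket} satisfies those of order $q_1+q_2$.

Suppose that $\CC Q/(R)$ is finite-dimensional or that all cycles have positive weight. Then for every $\sigma$, the equivariant class $[M^\sigma_{\ov d}]$ of \S\ref{sec:semistable} satisfies the Virasoro constraints of order $q$, where $q$ is the dimension of the moduli scheme of semisimple representations with dimension vector $\ov d$.
\end{theorem}

\subsection{Future directions}
\begin{enumerate}
\item Whether $u(\ell)\Gamma_{N,q}$ vanishes is a finite computation for each $u$. I do not give generators of this left ideal for general $N$ and $q$.
\item Theorem \ref{thm:sharp} concerns polynomials in the operators $L'_k$. It does not exclude further constraints that depend on the weights and mix different degrees.
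\end{enumerate}

\section*{Notation and Conventions}
\begin{center}
\begin{tabular}{p{2.6cm}p{10.6cm}}
$\delta_k$ & The Kronecker symbol $\delta_{k,0}$.\\
$\bL_k,\ \bL'_k$ & Operators on descendents, with $\bL'_k=\bL_k-\delta_k$.\\
$L'_k$ & The operator on functionals given by $(L'_ka)(\tau)=a(\bL'_k\tau)$.\\
$g,\ G$ & Power series in one variable with a simple zero at the origin.\\
$G^{-1}$ & The inverse of $G$ under composition.\\
$\Delta G,\ \psi_G$ & $\Delta G(x,y)=(G(x)-G(y))/(x-y)$ and $\psi_G=1/\Delta G$.
\end{tabular}
\end{center}
Everything is over $\CC$. A representation of a group and the vector bundle it induces on a free quotient are denoted by the same letter.

\section{Definition of equivariant Virasoro constraints}

\subsection{Quivers with relations and their moduli schemes}\label{sec:quivers}
Let $Q=(V,E)$ be a finite quiver with tail and head maps $t,h$. Let $R$ be a finite family of relations, where $r\in R$ is a linear combination of paths from $t(r)$ to $h(r)$. Fix integer weights $n(e)$ for $e\in E$ and extend them additively to paths. All paths in $r$ must have the same weight $n(r)$. Setting all weights to zero is always allowed. The Euler form is
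\[
\chi(\ov c,\ov d)=\sum_{v\in V}c_vd_v-\sum_{e\in E}c_{t(e)}d_{h(e)}+\sum_{r\in R}c_{t(r)}d_{h(r)},
\]
and $\vd=1-\chi(\ov d,\ov d)$. For $U_v=\CC^{d_v}$, evaluating the relations gives a polynomial map
\[
s\colon A_{\ov d}=\bigoplus_{e\in E}\Hom(U_{t(e)},U_{h(e)})\longrightarrow W_{\ov d}=\bigoplus_{r\in R}\Hom(U_{t(r)},U_{h(r)}).
\]
It is equivariant for changes of bases, and for $T$ acting with the weights $n(e)$ and $n(r)$.

Until \S\ref{sec:WC}, I assume that there is a \emph{frozen vertex} $\infty\in V$. This means that $d_\infty=1$ and that the symmetry group is $GL_{\ov d}=\prod_{v\neq\infty}GL(U_v)$. Edges and relations may begin or end at $\infty$. Framed representations and the more general frozen vertices of \cite{Bo} reduce to this case by \cite[\S2.7]{Bo}.

For any stability condition of King \cite{King}, the group $GL_{\ov d}$ acts freely on the stable locus of $A_{\ov d}$. The quotient is a smooth quasi-projective variety with $T$-equivariant universal bundles $\UU_v$, where $\UU_\infty$ is trivial. The moduli scheme of stable representations of $(Q,R)$ is the zero scheme of $s$ in it. Let $M$ be a $T$-invariant open subscheme of this moduli scheme. Its virtual class $[M]$ is the localized top Chern class of $(W_{\ov d},s)$, which is the class \cite{BF} of the obstruction theory used in \cite{Bo}.

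\begin{definition}\label{def:pole}
The scheme $M$ has \emph{pole order at most $q$} if there are $GL_{\ov d}$-invariant polynomials $f_1,\ldots,f_q$ on $A_{\ov d}$, homogeneous of weights $n(f_l)\neq0$, whose common zero locus $M_f\subset M$ is compact.
\end{definition}

In this case $M^T\subset M_f$ is compact, so equivariant integrals over $[M]$ are defined by localization \cite{GP}. The virtual class of $M_f$ pushes forward to $\prod_l\big(n(f_l)\hbar\big)\cap[M]$, so
\begin{equation}\label{eq:cut}
\int_{[M_f]}\tau=n(f_1)\cdots n(f_q)\,\hbar^q\int_{[M]}\tau .
\end{equation}

\begin{example}\label{ex:pole}
Suppose that there are no strictly semistables and that $M$ is the whole moduli scheme. By \cite{King}, it is projective over its image $M^0$ in the affine moduli scheme of semisimple representations. The functions on $M^0$ are generated by traces of cycles \cite{LP}.

If all cycles have positive weight, a homogeneous system of parameters shows that the pole order is at most $\dim M^0$. More generally, the pole order is finite whenever $M^T$ is compact. Indeed, every fibre over a fixed point of $M^0$ contains a fixed point, so $(M^0)^T$ is finite. It is cut out by finitely many traces of non-zero weight.
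\end{example}

\subsection{Descendents and Virasoro operators}
Let $\TT_{\ov d}$ be the algebra of polynomials in the Chern roots $x_{v,1},\ldots,x_{v,d_v}$, $v\in V$, that are symmetric for each $v$. It is generated by the descendents $\tau_k(v)=\sum_ix_{v,i}^k/k!$, which are realized as the equivariant classes $\mathrm{ch}_k(\UU_v)$. I also view its elements as invariant polynomials in endomorphisms $\phi_v$ of $U_v$. At a frozen vertex, the realization sets $x_\infty=\phi_\infty=0$.

The operators of \cite[\S2.5]{Bo} descend from the free descendent algebra to $\TT_{\ov d}$. They are $\bL_k=\bR_k+\bT_k$ for $k\geq-1$, where
\[
\bR_k=\sum_{v,i}x_{v,i}^{k+1}\frac{\partial}{\partial x_{v,i}},\qquad
\bT_k=\sum_{v,w\in V}\chi(v,w)\sum_{i+j=k}i!\,j!\,\tau_i(v)\tau_j(w).
\]
The weight zero operator of \cite{BLM,Bo} can be written as
\begin{equation}\label{eq:wt0}
\bL_{\mathrm{wt}_0}=\sum_{k\geq-1}\frac{(-1)^k}{(k+1)!}\bL_k\bR_{-1}^{k+1}=\sum_{k\geq0}\frac{(-1)^k}{(k+1)!}\bL'_k\bR_{-1}^{k+1}.
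\end{equation}
So a functional killed by all $L'_k$, $k\geq0$, satisfies the usual Virasoro constraints.

The operators $\bL'_k$ with $k\geq0$ integrate to an action of coordinate changes on the completion of $\TT_{\ov d}$:
\begin{equation}\label{eq:action}
g^*\tau=\tau\big(g(x)\big)\cdot g'(0)^{-1}\prod_{v,w\in V}\prod_{i,j}\Delta g(x_{v,i},x_{w,j})^{\chi(v,w)} .
\end{equation}
The chain rule for $\Delta$ gives $(g_1\circ g_2)^*=g_2^*g_1^*$, and the derivative of \eqref{eq:action} along $g=x+\varepsilon x^{k+1}$ is $\bL'_k$.

A power series $P(x,y)=\sum P_{ij}x^iy^j$ acts on $\Hom(U_v,U_w)$ by $\beta\mapsto\sum P_{ij}\phi_w^i\beta\phi_v^j$. For example, $x-y$ acts as the commutator with $\phi$. With a frozen vertex, the factor $g'(0)^{-1}$ removes the endomorphisms of $U_\infty$, and \eqref{eq:action} becomes
\begin{equation}\label{eq:jac}
g^*\tau=\tau\big(g(\phi)\big)\,\frac{\det(\Delta g\,|\,\gl_{\ov d})\,\det(\Delta g\,|\,W_{\ov d})}{\det(\Delta g\,|\,A_{\ov d})}.
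\end{equation}

\subsection{The constraints as a polynomiality condition}

\begin{definition}
A functional $a$ on $\TT_{\ov d}$ has \emph{type $(N,q)$} if $u(\ell)\Gamma_{N,q}=0$ implies $u(L')a=0$. A series $\sum_{j\geq-q}a_j\hbar^j$ satisfies the \emph{Virasoro constraints of order $q$} if each $a_j$ has type $(j+q,q)$.
\end{definition}

Since $\ell_0\Gamma_{N,q}=(N-q)\Gamma_{N,q}$, a functional of type $(N,q)$ is supported in degree $\vd+N-q$.

Let $\mF_{N,q}$ be the space of functions of $G$ spanned by the products of $N$ Taylor coefficients of $\psi_G$ with $q$ Taylor coefficients of $G$. Let $\mH_1$ be the Banach space of bounded holomorphic functions on $\{|x|<3\}$ that vanish at $0$. Let $\mH_2$ be the Banach space of bounded holomorphic functions on $\{|x|,|y|<2\}$.

\begin{lemma}\label{lem:poly}
Let $a$ be a functional supported in a single degree. Conditions (i) and (ii) below are equivalent, and they follow from (iii).
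\begin{enumerate}
\item[(i)] The functional $a$ has type $(N,q)$.
\item[(ii)] For each $\tau\in\TT_{\ov d}$, the function $G\mapsto a\big((G^{-1})^*\tau\big)$ lies in $\mF_{N,q}$.
\item[(iii)] For each $\tau\in\TT_{\ov d}$, there is a bounded multilinear form on $\mH_2^N\times\mH_1^q$ whose value at $(\psi_G,\ldots,\psi_G,G,\ldots,G)$ is $a\big((G^{-1})^*\tau\big)$ for all $G\in\mH_1$ near the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{N,q}$. The graded space $\mP=\Gamma\cdot\CC[x_i,y_i,z_l]$ is preserved by all $\ell_k$. Substituting $G$ in every variable gives
\[
G^*\Gamma=\prod_lG(z_l)\prod_i\frac{\psi_G(x_i,y_i)}{x_i-y_i}.
\]
Take for $G$ the composition of flows that acts on functions by $G^*=e^{-\varepsilon_1\ell_{k_1}}\cdots e^{-\varepsilon_m\ell_{k_m}}$. Then
\[
a\circ(G^{-1})^*=e^{-\varepsilon_1L'_{k_1}}\cdots e^{-\varepsilon_mL'_{k_m}}a .
\]
For small $\varepsilon_i$, both $G\in\mH_1$ and $\psi_G\in\mH_2$ depend holomorphically on the $\varepsilon_i$, and their Taylor coefficients in the $\varepsilon_i$ are polynomials. Assume (ii) or (iii) and compare the coefficients of $\varepsilon_1\cdots\varepsilon_m$. This gives a linear functional $\Lambda$ on $\mP$, depending on $\tau$, such that
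\begin{equation}\label{eq:Lambda}
\big(u(L')a\big)(\tau)=\Lambda\big(u(\ell)\Gamma\big)\quad\text{for all }u .
\end{equation}
This proves (i).

Conversely, (i) shows that \eqref{eq:Lambda} defines $\Lambda$ on a graded subspace of $\mP$. It vanishes in high degrees because $a$ is supported in one degree. Extend it by zero on a graded complement. Then $\Lambda(G^*\Gamma)$ lies in $\mF_{N,q}$. Both this function and $a((G^{-1})^*\tau)$ are regular functions on a connected algebraic group of finite jets of $G$. By \eqref{eq:Lambda} they have the same derivatives at the identity, so they are equal.
\end{proof}

Clearly $\mF_{N,q}\,\mF_{N',q'}\subset\mF_{N+N',q+q'}$. Because $1=\psi_G(0,0)G'(0)$ lies in $\mF_{1,1}$, the constraints of order $q$ imply those of order $q+1$.

\section{Descendent integrals as residues}

\subsection{Residues along compact zero loci}\label{sec:res}
I recall the residues that are needed (compare \cite{ChL}). Let $Y$ be a complex manifold of dimension $m\geq1$. Let $\zeta$ be a holomorphic section of a vector bundle $\mV$, with compact zero set. Consider the graded commutative algebra of smooth forms
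\[
\mC=\mE^{0,\bullet}\big(Y,\textstyle\bigwedge^\bullet\mV^\vee\big),\qquad D=\db+\iota_\zeta,
\]
with $\mV^\vee$ in degree $-1$. A \emph{cut-off} is a compactly supported element of degree zero of the form $\epsilon=1-D\nu$. For a $D$-closed element $c$ with values in $\det\mV\otimes\omega_Y$, set
\[
\Res_\zeta(c)=\int_Y\epsilon\,c,
\]
where only the component in $\mE^{0,m}(\det\mV^\vee\otimes\det\mV\otimes\omega_Y)$ is integrated.

By Stokes' theorem, $\int_Y Dc'=0$ for compactly supported $c'$. So the residue vanishes on exact elements. It is independent of the cut-off because $\int\epsilon c=\int\epsilon\epsilon'c=\int\epsilon'c$.

To construct a cut-off, choose a compactly supported function $\rho$ equal to $1$ near the zero set. Choose also a smooth section $\eta$ of $\mV^\vee$ such that $\langle\eta,\zeta\rangle\neq0$ on the support of $1-\rho$. There $D\eta=\langle\eta,\zeta\rangle+\db\eta$ is invertible, and one can take $\nu=(1-\rho)\eta/D\eta$. For a closed holomorphic element $c$ of degree $m-\rk\mV$, this gives
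\begin{equation}\label{eq:explicit}
\Res_\zeta(c)=\int_Y\db\rho\;\frac{\eta\,(-\db\eta)^{m-1}}{\langle\eta,\zeta\rangle^m}\;c .
\end{equation}
The residue depends only on a neighborhood of the zero set, and it is invariant under isomorphisms of triples $(Y,\mV,\zeta)$.

Let $W$ be a holomorphic bundle with local frame $w_1,\ldots,w_e$. For an odd element $\xi=\sum\xi^\alpha w_\alpha$ of $\mC$ with values in $W$, write
\[
\det\xi=\xi^1\cdots\xi^e\otimes w_1\wedge\cdots\wedge w_e .
\]
Then $\det(J\xi)=\det J\cdot\det\xi$ for an endomorphism $J$ of $W$. If $\xi$ is closed, then so is $\det\xi$, and adding an exact term to $\xi$ changes $\det\xi$ by an exact term.

\subsection{The residue formula}
Let $K$ be a product of general linear groups with Lie algebra $\Fk$. Let $s\colon A\to W$ be an equivariant polynomial map between representations of $K$. Let $A^\circ\subset A$ be an invariant open subset which is a principal $K$-bundle over a smooth variety $X$. Assume that the zero scheme $Z\subset X$ of $s$ is compact, and let $[Z]$ be its virtual class. Put
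\[
Y=(A^\circ\times\Fk)/K,\qquad \mV=A\oplus W,\qquad\zeta(a,\phi)=\big(\phi\cdot a,\;s(a)\big).
\]
Since the action is free, $\zeta$ vanishes exactly on the copy of $Z$ in the zero section of $Y\to X$.

The algebra $\mC$ has tautological odd elements $b$ and $\theta$, with values in $A$ and $W$, such that $Db=\phi\cdot a$ and $D\theta=s$. By the equivariance of $s$, the element
\[
\xi=ds(b)-\phi\cdot\theta
\]
is closed. The exact sequence $0\to\Fk\to A\to T_X\to0$ gives a canonical trivialization $\vol$ of $\det A\otimes\omega_Y$.

\begin{proposition}\label{prop:residue}
There is a constant $C\neq0$ such that
\[
\int_{[Z]}\tau=C\,\Res_\zeta\big(\tau(\phi)\det\xi\;\vol\big)
\]
for every invariant holomorphic germ $\tau$ at $0\in\Fk$. On the left, $\tau$ denotes the corresponding characteristic class.
\end{proposition}

\begin{proof}
Put $n=\dim X$ and $e=\rk W$. By \eqref{eq:explicit}, I may assume that $\tau$ is a homogeneous polynomial. The automorphism $(\phi,b)\mapsto(\lambda\phi,\lambda b)$ multiplies the argument of the residue by $\lambda^{\deg\tau+e-n}$. So both sides vanish unless $\deg\tau=n-e$, which I now assume.

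\emph{Step 1: replacing $\phi$ by the curvature.} Contraction with $\phi\cdot a$ vanishes on $T_X^\vee\subset A^\vee$. Hence $\mC$ contains the Dolbeault algebra $\mE^{\bullet,\bullet}(X,\bigwedge^\bullet W^\vee)$ with the differential $\db+\iota_s$.

Choose a Chern connection on $A^\circ\to X$, with $(1,0)$-part $\nabla$ and curvature $F$. The form $\nabla a$ splits the surjection $A\to T_X$, and $\db\nabla a=F\cdot a$. Thus $b=\nabla a+\vartheta\cdot a$ for a unique odd $\Fk$-valued element $\vartheta$. Applying $D$ gives $D\vartheta=\phi-F$. Adjoin a parameter $t$ with $Dt=dt$, and set
\[
\phi_t=\phi-D(t\vartheta),\qquad b_t=b-t\vartheta\cdot a .
\]
Then $D\phi_t=0$ and $Db_t=\phi_t\cdot a$, so $\tau(\phi_t)\det\big(ds(b_t)-\phi_t\cdot\theta\big)$ is closed. Integrating over $t\in[0,1]$ shows that $\tau(\phi)\det\xi$ is cohomologous to
\[
c=\tau(F)\det\xi_\nabla,\qquad\text{where}\quad\xi_\nabla=\nabla s-F\cdot\theta .
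\]
This element is pulled back from $X$, and it has holomorphic form degree $n$.

\emph{Step 2: integration along the fibres.} Use a cut-off $\epsilon_1\epsilon_2$. Here $\epsilon_2$ is a cut-off for $s$ on $X$, and $\epsilon_1$ is constructed as in \S\ref{sec:res} from the section $\phi\cdot a$, with support proper over $X$. Multiplication by $c$ kills $T_X^\vee$, so only the image of $\epsilon_1$ in $\mE^{0,\bullet}(\bigwedge^\bullet\Fk^\vee)$ matters. On each fibre of $Y\to X$, this image is a cut-off for the identity map of $\Fk$. By Cauchy's formula, its top component has fibre integral $\pm(2\pi i)^{\dim\Fk}$. Up to this constant, the residue on $Y$ equals the residue $\Res_s(c)$ on $X$.

\emph{Step 3: comparison with the virtual class.} The Koszul complex $\bigwedge^\bullet W^\vee\otimes\det W[-e]$ is exact off $Z$ and maps to $\mathcal O_X$. So $\det\xi_\nabla$ defines a class $\kappa\in H^e_Z(X,\Omega^e)$, and $\Res_s(c)$ is the integral of $\tau(F)\kappa\in H^n_Z(X,\Omega^n)$. Changing $\nabla$ on $W$ by a $(1,0)$-form $\gamma$ changes $\xi_\nabla$ by $-D(\gamma\theta)$, so $\kappa$ does not depend on the connection.

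The class $\kappa$ is the pullback under $s$ of the analogous class for the tautological section on the total space of $W$. The zero section is a submanifold of codimension $e$, so local cohomology along it with coefficients in a vector bundle vanishes in degrees below $e$. The universal class can therefore be computed locally, with a flat connection. Up to sign, it is the symbol $dy_1\cdots dy_e/(y_1\cdots y_e)$ in fibre coordinates. This is the cycle class of the zero section. It lifts to the hypercohomology of $\Omega^{\geq e}$ with supports, and the lift maps to $\pm(2\pi i)^e$ times the Thom class.

Pulling back gives a lift $\tilde\kappa\in\HH^{2e}_Z(X,\Omega^{\geq e})$ of $\kappa$. Its image in $H^{2e}_Z(X,\CC)$ is $\pm(2\pi i)^e$ times the localized top Chern class. The closed form $\tau(F)$ has type $(n-e,n-e)$, so
\[
\tau(F)\tilde\kappa\in\HH^{2n}_Z(X,\Omega^{\geq n})=H^n_Z(X,\Omega^n),
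\]
and this class equals $\tau(F)\kappa$. Computed in de Rham cohomology, its integral is $\pm(2\pi i)^n\int_{[Z]}\tau$.
\end{proof}

\section{Virasoro constraints from a change of variables}\label{sec:proof}

This section proves Theorem \ref{thm:main} in the presence of a frozen vertex. The vanishing for $j<-q$ follows from \eqref{eq:cut}. Fix $j\geq-q$ and put $N=j+q$.

\subsection{The Borel construction}
I apply Proposition \ref{prop:residue} to
\[
K=GL_{\ov d}\times T,\qquad A=A_{\ov d}\oplus\CC^{N+1},\qquad W=W_{\ov d}\oplus\CC^q,
\]
and to the map $(s,f_1,\ldots,f_q)$. Here $T$ acts with weight one on $\CC^{N+1}$ and with the weights $n(f_l)$ on $\CC^q$. Let $A^\circ$ consist of the pairs $(a,p)$ with $a$ stable and $p\neq0$, after removing the closed set of those zeros of $s$ that do not lie over $M$. Then $Z$ is the fibration over $\PP^N$ with fibre $M_f$ that computes the coefficient of $\hbar^N$ in \eqref{eq:cut}.

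Write $(\phi,\hbar)$ for an element of $\Fk$. The section $\zeta$ has the components
\begin{equation}\label{eq:zeta}
[\phi,a_e]+n(e)\hbar\,a_e,\qquad\hbar\,p,\qquad r(a),\qquad f_l(a),
\end{equation}
and $\xi$ has the components
\[
\xi_r=dr(b)-[\phi,\theta_r]-n(r)\hbar\,\theta_r,\qquad\xi_l=df_l(b)-n(f_l)\hbar\,\theta_l .
\]
With a new constant $C\neq0$, the proposition reads
\begin{equation}\label{eq:Mj}
[M]_j(\tau)=C\,\Res_\zeta\big(\tau(\phi)\det\xi\;\vol\big).
\end{equation}

\subsection{Deforming the equivariant parameter}
Fix a relatively compact neighborhood $Y_0\subset Y$ of $Z$ on which $\|\phi\|<1$. For $\psi\in\mH_2$, define a section $\zeta_\psi$ on $Y_0$ by replacing the first components in \eqref{eq:zeta} with
\[
[\phi,a_e]+n(e)\hbar\,\psi\,a_e .
\]
The equation $\hbar p=0$ forces $\hbar=0$. So $\zeta_\psi$ has the zero set $Z$ for every $\psi$, including $\psi=0$. Let $D_\psi$ be the corresponding differential.

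I now deform the derivative $d\gamma(b)$ of a path $\gamma$, writing $\gamma$ also for its value at $a$. A function $P(x,y,z)=\sum P_{ijk}x^iy^jz^k$ acts on composable pairs by
\[
P\cdot(\beta_1,\beta_2)=\sum P_{ijk}\,\phi^i\beta_1\phi^j\beta_2\phi^k .
\]
Set $b_\gamma=0$ for a path of length zero, and let $b_e$ be the component of $b$ at the edge $e$. Write a longer path as $\gamma=\gamma_1\gamma_2$ with $\gamma_1$ an edge, put $n_i=n(\gamma_i)$, and define
\[
b_\gamma=P_1\cdot(b_{\gamma_1},\gamma_2)+P_2\cdot(\gamma_1,b_{\gamma_2}),
\]
where
\[
P_1=1+n_2\hbar\,\frac{\psi(x,z)-\psi(y,z)}{x-y},\qquad
P_2=1+n_1\hbar\,\frac{\psi(x,z)-\psi(x,y)}{y-z}.
\]
Each $b_\gamma$ is holomorphic, linear in $b$, and polynomial in $\psi$. Define $b_r$ for a relation $r$ by linearity.

\begin{lemma}\label{lem:paths}
Suppose that $\psi=\psi_G\in\mH_2$ for some $G\in\mH_1$. For every path $\gamma$, the element $\Delta G\,b_\gamma-d\gamma(\Delta G\,b)$ is $D_\psi$-exact, and
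\begin{equation}\label{eq:Db}
D_\psi b_\gamma=[\phi,\gamma]+n(\gamma)\hbar\,\psi\,\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For an edge, $D_\psi(\Delta G\,b_e)=[G(\phi),a_e]+n(e)\hbar\,a_e$. The Leibniz rule gives
\[
D_\psi\,d\gamma(\Delta G\,b)=[G(\phi),\gamma]+n(\gamma)\hbar\,\gamma=\Delta G\,\big([\phi,\gamma]+n(\gamma)\hbar\,\psi\,\gamma\big).
\]
Hence the first claim for $\gamma$ implies \eqref{eq:Db} for $\gamma$. The first claim is clear for paths of length at most one, and I argue by induction on the length.

Let $\gamma=\gamma_1\gamma_2$ be as above. By induction, $d\gamma(\Delta G\,b)$ differs by an exact term from
\[
\Delta G(x,y)\cdot(b_{\gamma_1},\gamma_2)+\Delta G(y,z)\cdot(\gamma_1,b_{\gamma_2}).
\]
Let $H(x,y,z)$ be the second divided difference of $G$, so that
\[
\Delta G(x,z)-\Delta G(y,z)=(x-y)H,\qquad\Delta G(x,y)-\Delta G(x,z)=(y-z)H .
\]
Using $\psi=1/\Delta G$, one finds
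\begin{align*}
\Delta G(x,z)P_1-\Delta G(x,y)&=-H\,\big(y-z+n_2\hbar\,\psi(y,z)\big),\\
\Delta G(x,z)P_2-\Delta G(y,z)&=\phantom{-}H\,\big(x-y+n_1\hbar\,\psi(x,y)\big).
\end{align*}
Now use \eqref{eq:Db} for $\gamma_1$ and $\gamma_2$. Up to an exact term, $\Delta G\,b_\gamma-d\gamma(\Delta G\,b)$ is equal to $D_\psi\big(H\cdot(b_{\gamma_1},b_{\gamma_2})\big)$.
\end{proof}

For arbitrary $\psi\in\mH_2$ and $G\in\mH_1$, define $\xi^{\psi,G}$ by the components
\begin{align*}
\xi^{\psi,G}_r&=b_r-[\phi,\theta_r]-n(r)\hbar\,\psi\,\theta_r,\\
\xi^{\psi,G}_l&=df_l(\Delta G\,b)-n(f_l)\hbar\,\psi(0,0)\,G'(0)\,\theta_l .
\end{align*}
The components $\xi^{\psi,G}_r$ do not involve $G$, and each of the $q$ components $\xi^{\psi,G}_l$ is linear in $G$. So $\det\xi^{\psi,G}$ is a polynomial in $(\psi,G)$ that is homogeneous of degree $q$ in $G$.

\begin{proposition}\label{prop:change}
Suppose that $\psi=\psi_G\in\mH_2$ for some $G\in\mH_1$. Then $\xi^{\psi,G}$ is $D_\psi$-closed, and for all $\tau\in\TT_{\ov d}$,
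\[
[M]_j\big((G^{-1})^*\tau\big)=C\,\Res_{\zeta_\psi}\big(\tau(\phi)\det\xi^{\psi,G}\;\vol\big).
\]
\end{proposition}

\begin{proof}
Consider the map $\phi\mapsto G(\phi)$, which leaves $a$, $p$ and $\hbar$ unchanged. It is a biholomorphism between neighborhoods of $Z$ in $Y$, and its differential along $\gl_{\ov d}$ is $\Delta G$. Cover it by the map of $\mV$ that is $\Delta G$ on $A_{\ov d}$ and the identity on the other summands. This isomorphism carries $\zeta_\psi$ to $\zeta$, so it preserves residues.

It pulls back $b_e$ to $\Delta G\,b_e$. Hence it pulls back $\xi_l$ to $\xi^{\psi,G}_l$, because $\psi(0,0)G'(0)=1$. It pulls back $\xi_r$ to
\[
dr(\Delta G\,b)-[G(\phi),\theta_r]-n(r)\hbar\,\theta_r,
\]
which by Lemma \ref{lem:paths} is $\Delta G\,\xi^{\psi,G}_r$ plus an exact term. So $\xi^{\psi,G}$ is closed, and $\det\xi$ pulls back to $\det(\Delta G\,|\,W_{\ov d})\det\xi^{\psi,G}$ plus an exact term. Finally, $\vol$ pulls back to
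\[
\det(\Delta G\,|\,\gl_{\ov d})\,\det(\Delta G\,|\,A_{\ov d})^{-1}\,\vol .
\]
By \eqref{eq:jac} and \eqref{eq:Mj}, every invariant germ $\tau'$ therefore satisfies
\[
[M]_j(\tau')=C\,\Res_{\zeta_\psi}\big(G^*\tau'\cdot\det\xi^{\psi,G}\;\vol\big).
\]
It remains to take $\tau'=(G^{-1})^*\tau$.
\end{proof}

\subsection{Proof of the constraints with a frozen vertex}
Fix $\tau$. Choose $\rho$ and $\eta$ as in \S\ref{sec:res} for the section $\zeta_0$ given by $\psi=0$. Take $\rho$ supported in $Y_0$ and $\eta$ defined on all of $Y$, with $\langle\eta,\zeta_0\rangle=1$ on the support of $1-\rho$. For small $\psi\in\mH_2$, the same $\rho$ and $\eta$ can be used for $\zeta_\psi$ on $Y_0$.

For small $\psi$ and any $G\in\mH_1$, define
\[
I(\psi,G)=C\int_{Y_0}\db\rho\;\frac{\eta\,(-\db\eta)^{m-1}}{\langle\eta,\zeta_\psi\rangle^m}\;\tau(\phi)\det\xi^{\psi,G}\;\vol ,
\]
whether or not $\xi^{\psi,G}$ is closed. The section $\zeta_\psi$ is affine in $\psi$, so expanding the denominator gives a convergent series $I=\sum_{k\geq0}I_k$. Here $I_k(\psi,G)$ is the value at $(\psi,\ldots,\psi,G,\ldots,G)$ of a bounded multilinear form on $\mH_2^k\times\mH_1^q$.

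Let $G$ be near the identity, and let $\lambda\neq0$ be small. Then $\psi_{G/\lambda}=\lambda\psi_G$ is small. By \eqref{eq:action}, the dilation $x\mapsto\lambda x$ acts on descendents of degree $\vd+j$ by $\lambda^j$. Applying Proposition \ref{prop:change} to $G/\lambda$ and using \eqref{eq:explicit} gives
\[
\lambda^j\,[M]_j\big((G^{-1})^*\tau\big)=I(\lambda\psi_G,G/\lambda)=\sum_{k\geq0}\lambda^{k-q}I_k(\psi_G,G).
\]
Hence $[M]_j((G^{-1})^*\tau)=I_{j+q}(\psi_G,G)$. By Lemma \ref{lem:poly} (iii), $[M]_j$ has type $(j+q,q)$. \qed

\section{Wall-crossing of equivariant Virasoro constraints}\label{sec:WC}

In this section $Q$ has no frozen vertex.

\subsection{Removing the frozen vertex}\label{sec:unframed}
I pass between framed and unframed constraints in the manner of \cite{BLM,LM}. Add a frozen vertex $\infty$ with one edge of weight zero to each $v\in V$. For a stability condition $\sigma$, let $P^\sigma_{\ov d}$ be the moduli scheme of Joyce--Song pairs. It parametrizes $\sigma$-semistable representations together with a non-zero vector of $\bigoplus_vU_v$ that lies in no proper subrepresentation of the same phase. This is a moduli scheme of King-stable representations of the enlarged quiver, without strictly semistables \cite[\S4.5]{Bo}.

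Put $\UU=\bigoplus_{v\in V}\UU_v$ and $d=\sum_vd_v$. For a $T$-invariant open subscheme $P\subset P^\sigma_{\ov d}$ of finite pole order, define
\[
\Upsilon_P(\tau)=\int_{[P]}\tau\cdot c_{d-1}(\UU),\qquad\tau\in\TT_{\ov d}.
\]

\begin{lemma}\label{lem:Upsilon}
If $P$ has pole order at most $q$, then $\Upsilon_P$ satisfies the Virasoro constraints of order $q$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_d$ be the Chern roots of $\UU$. Write $g^*_\infty$ for the action \eqref{eq:action} of the enlarged quiver, with $x_\infty=0$. Then $g^*_\infty\tau=g^*\tau\cdot g'(0)\prod_ix_i/g(x_i)$, so
\[
g^*_\infty(\tau\,c_{d-1})=g^*\tau\cdot\sum_i\frac{g'(0)\,x_i}{g(x_i)}\prod_{l\neq i}x_l\equiv g^*\tau\cdot c_{d-1}\pmod{c_d}.
\]
The equivariant class $c_d(\UU)$ vanishes on $P$, because the framing is an invariant nowhere vanishing section of $\UU$. Hence $\Upsilon_P(g^*\tau)=\int_{[P]}g^*_\infty(\tau\,c_{d-1})$. The claim follows from \S\ref{sec:proof} and Lemma \ref{lem:poly} (ii).
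\end{proof}

Let $M$ be a $T$-invariant open subscheme of the moduli scheme of $\sigma$-stable representations, of pole order at most $q$. Its preimage $P$ is an \'etale locally trivial $\PP^{d-1}$-bundle over $M$, so it also has pole order at most $q$. The class $[P]$ is the pullback of $[M]$, and the relative tangent bundle is $\UU/\mathcal O$. Thus $\Upsilon_P/d$ agrees with the integral over $[M]$ on weight zero descendents. This is the lift meant in Theorem \ref{thm:main}, whose proof is completed by Lemma \ref{lem:Upsilon}. Setting all weights to zero and using \eqref{eq:wt0} gives Theorem \ref{thm:first} (II).

\subsection{Compatibility with the bracket}
Let $a$ and $b$ be series of functionals on $\TT_{\ov c}$ and $\TT_{\ov d}$, and denote the two sets of Chern roots by $x$ and $y$. Joyce's bracket (see \cite[\S3.3, \S4.1]{Bo}) is represented by
\begin{equation}\label{eq:bracket}
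(a_{(0)}b)(\tau)=\pm\Res_z\,(a\otimes b)\big(\tau(x+z,y)\,\Theta(x+z,y)\big)\,dz,\qquad\tau\in\TT_{\ov c+\ov d},
\end{equation}
where the sign depends only on $\ov c$ and $\ov d$. Here $\Theta$ is the equivariant Euler class of the symmetrized Ext complex. It is a product of factors $(x_{v,i}-y_{w,j}+n\hbar)^{\pm1}$ with integers $n$, coming from the vertices, edges and relations. For each pair of roots, the exponents add up to $\chi(v,w)+\chi(w,v)$. The expression is expanded in $\CC((z))[[x,y,\hbar]]$. For zero weights, this is the bracket used in \cite{Bo}.

\begin{proposition}\label{prop:bracket}
If $a$ and $b$ satisfy the Virasoro constraints of orders $q_1$ and $q_2$, then $a_{(0)}b$ satisfies those of order $q_1+q_2$.
\end{proposition}

\begin{proof}
The computation is a deformation of the usual transformation rule for primary fields. Put $g=G^{-1}$. Let $\Theta_G$ be obtained from $\Theta$ by replacing each factor $x-y+n\hbar$ with $x-y+n\hbar\,\psi_G(x,y)$. Note that
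\[
\Delta g(x,y)\,(x-y+n\hbar)=g(x)-g(y)+n\hbar\,\psi_G\big(g(x),g(y)\big).
\]
So the factors of \eqref{eq:action} that mix $x$ with $y$ turn $\Theta(x+z,y)$ into $\Theta_G(g(x+z),g(y))$.

Set $z'=g(z)$ and $g_z(x)=g(x+z)-g(z)$. The remaining factors of \eqref{eq:action} are those of $g_z^*$ in the variables $x$ and those of $g^*$ in the variables $y$, multiplied by $g'_z(0)=dz'/dz$. Changing the variable in the residue gives
\[
(a_{(0)}b)(g^*\tau)=\pm\Res_{z'}\big((a\circ g_z^*)\otimes(b\circ g^*)\big)\big(\tau(x+z',y)\,\Theta_G(x+z',y)\big)\,dz' .
\]
The inverse of $g_z$ is $G(x+z')-G(z')$, and the function $\psi$ attached to this inverse is $\psi_G(x+z',y+z')$. By Lemma \ref{lem:poly}, the values of $a_{j_1}\circ g_z^*$ are therefore power series in $z'$ with coefficients in $\mF_{j_1+q_1,q_1}$. The values of $b_{j_2}\circ g^*$ lie in $\mF_{j_2+q_2,q_2}$. The coefficient of $\hbar^k$ in $\Theta_G$ has all its coefficients in $\mF_{k,0}$.

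Only the finitely many triples with $j_1+j_2+k=j$ contribute to the coefficient of $\hbar^j$, and each gives a finite sum of products of such functions. So this coefficient lies in $\mF_{j+q_1+q_2,\,q_1+q_2}$, and Lemma \ref{lem:poly} applies.
\end{proof}

\subsection{Strictly semistable representations}\label{sec:semistable}
Assume that $\CC Q/(R)$ is finite-dimensional or that all cycles have positive weight. Let $q(\ov d)$ be the dimension of the moduli scheme of semisimple representations, which is zero in the first case. I discard dimension vectors without representations, since their classes vanish. The direct sum of semisimple representations has finite fibres, so
\[
q(\ov c)+q(\ov d)\leq q(\ov c+\ov d).
\]
The framing creates no cycles, so $P^\sigma_{\ov d}$ has pole order at most $q(\ov d)$ by Example \ref{ex:pole}. Write $\Upsilon_{\ov d}$ for the series $\Upsilon_P$ with $P=P^\sigma_{\ov d}$.

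Joyce \cite[Theorem 5.7, \S9.1]{Jo} defines his class by a recursion. It writes $\Upsilon_{\ov d}$ as $d$ times this class plus iterated brackets of the classes of smaller dimension vectors. Solving the recursion expresses the class as a rational linear combination of iterated brackets of $\Upsilon_{\ov d_1},\ldots,\Upsilon_{\ov d_k}$ with $\sum\ov d_i=\ov d$. I define the equivariant class $[M^\sigma_{\ov d}]$ as the same combination, formed with \eqref{eq:bracket}. For zero weights, it is a lift of the class considered in \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{thm:WC} and Theorem \ref{thm:first} (I)]
The first statement of Theorem \ref{thm:WC} is Proposition \ref{prop:bracket}. Together with Lemma \ref{lem:Upsilon}, it shows that each iterated bracket above satisfies the constraints of order $\sum_iq(\ov d_i)\leq q(\ov d)$. So $[M^\sigma_{\ov d}]$ satisfies those of order $q(\ov d)$. For a finite-dimensional algebra, take all weights to be zero and apply \eqref{eq:wt0}.
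\end{proof}

\section{Optimality of the constraints}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $N=j+q$, and fix a large integer $m$. Take a frozen vertex $\infty$, vertices $v_i,v'_i$ for $1\leq i\leq N$, and vertices $w_l$ for $1\leq l\leq q$, all of dimension one. Draw $m$ edges for each of
\[
\infty\to v_i,\qquad v_i\to v'_i,\qquad\infty\to w_l,
\]
and one loop at each $w_l$. Give the loops weight one. Give one of the edges $v_i\to v'_i$ an integer weight $n_i$, and give all other edges weight zero.

The representations generated at $\infty$ form the moduli scheme $M=(\PP^{m-1})^{2N+q}\times\CC^q$. The loops show that it has pole order at most $q$. Denote the Chern roots at $v_i,v'_i,w_l$ by $y_i,x_i,z_l$, and put
\[
\Xi=\prod_iy_i^m(x_i-y_i)^m\prod_lz_l^m .
\]
The formula for equivariant integrals over projective spaces gives
\[
\int_{[M]}\tau=\hbar^{-q}\Res\ \frac{\tau}{\Xi}\,\prod_i\Big(1+\frac{n_i\hbar}{x_i-y_i}\Big)^{-1}dx\,dy\,dz,
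\]
where one expands in $\hbar$ and takes residues in the variables $x_i-y_i$, $y_i$ and $z_l$.

For $\Phi$ in the space $\mP$ from the proof of Lemma \ref{lem:poly}, define
\[
a_\Phi(\tau)=\Res\ \frac{\tau}{\Xi}\;\partial_{z_1}\cdots\partial_{z_q}\Phi\;dx\,dy\,dz .
\]
The functional $[M]_j$ is a homogeneous polynomial of degree $N$ in $n_1,\ldots,n_N$. Its coefficient of $n_1\cdots n_N$ is $(-1)^Na_{\Gamma_{N,q}}$.

By \eqref{eq:action}, the form $(g^*\tau)\,\Xi^{-1}dx\,dy$ is the pullback of $\tau\,\Xi^{-1}dx\,dy$ under $g$. Residues are invariant under coordinate changes, so $a_{g^*\Phi}(g^*\tau)=a_\Phi(\tau)$. Differentiating in $g$ gives $L'_ka_\Phi=a_{\ell_k\Phi}$. Therefore
\[
u(L')\,a_{\Gamma_{N,q}}=a_\Phi\qquad\text{for}\quad\Phi=u(\ell)\Gamma_{N,q}\neq0 .
\]
The function $\Phi$ does not depend on $m$, and it is divisible by $z_1\cdots z_q$. So $\partial_{z_1}\cdots\partial_{z_q}\Phi$ is a non-zero Laurent polynomial in $x_i-y_i$, $y_i$ and $z_l$. Once $m$ exceeds all of its exponents, a suitable monomial $\tau$ in these variables picks out any one of its coefficients. Hence $a_\Phi\neq0$.

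It follows that $u(L')[M]_j$ is a non-zero polynomial in $n_1,\ldots,n_N$. It is therefore non-zero for some choice of integer weights.
\end{proof}

\end{document}
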